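\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\BFS}{\mathrm{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\st}{\,|\,}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Var}{Var}

\title[Interpolation estimates for accretive operators]{A short proof of the real interpolation estimates for accretive operators on Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chill, Sharma and Srivastava which compares the $K$-function of an $m$-accretive operator with its resolvent and its semigroup. The proof uses only the definition of accretivity and the convergence of the implicit Euler scheme. The main estimate follows, with a better constant, by stopping the scheme at its last visit to a ball. We also shorten the proof that the $K$-method and the mean method are equivalent.
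\end{abstract}

\maketitle

\section{Introduction}

The real interpolation spaces between a Banach space and the domain of a linear semigroup generator can be described by the $K$-functional, by the resolvent, or by the semigroup; see Lions \& Peetre \cite{LiPe64} and the monograph by Bergh \& L\"ofstr\"om \cite{BeLo76}. Nonlinear versions of this fact are due to D.~Br\'ezis \cite{Bre74} in Hilbert spaces and to A.~Dufetel in Banach spaces (see the account in \cite{CSS}). Chill, Sharma \& Srivastava \cite{CSS} placed them in a general theory of interpolation between functions with values in $[0,\infty]$.

For an $m$-accretive operator $A$ of type $\omega\geq 0$ on a Banach space $X$, the relevant $K$-function is
\begin{equation}\label{eq.K}
K(x,t)=\inf\{\|x-v\|+t\|f\| \st (v,f)\in A\}.
\end{equation}
The central result \cite[Theorem 4.1]{CSS} is a list of pointwise estimates linking $K$, the resolvent $J_t$, the variation of the resolvent, and the semigroup $S$ generated by $-A$. The hardest of them leads from the semigroup back to the resolvent:
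\begin{equation}\label{eq.hard}
(1-t\omega)\,\|x-J_tx\|\leq \frac{C}{t}\int_0^t\|x-S(s)x\|\,\ud s,
\qquad C=3-t\omega+e^{\omega t}.
\end{equation}
For $\omega=0$ this goes back, as far as we know, to the work of H.~Brezis \cite{Bre75} on compact semigroups. The usual proof, which is also the one in \cite{CSS}, has three stages. First one invokes the theorem of B\'enilan \cite{Be72} that orbits are integral solutions. Then one estimates the Kato bracket in the integral inequality, and arrives at a bound for $\|x-J_tx\|$ which contains the unwanted boundary term $\|x-S(t)x\|$; compare also Plant \cite{Pl81}. Finally, a separate averaging argument, based on the semigroup law and on the Lipschitz continuity of the maps $S(s)$, bounds this term by the integral.

In this article, we prove \eqref{eq.hard} with $C=4$ by a single telescoping sum along the implicit Euler scheme. The point is to stop the sum at the last step at which the scheme lies within distance $\frac12(1-t\omega)\|x-J_tx\|$ of $x$. The boundary term is then absorbed by the left hand side, and the later steps are far enough from $x$ to need no estimate at all. Integral solutions, the Kato bracket, the semigroup law and the averaging argument all drop out. The remaining estimates come from the same one-step inequality, which is just the definition of accretivity. In particular, the upper bounds for the resolvent and for the semigroup are the cases $n=1$ and $n\to\infty$ of one bound for the scheme with $n$ steps.

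One-step inequalities of this kind are classical and underlie the work of Crandall \& Liggett \cite{CrLi71}. Telescoping the distances from an orbit to a resolvent point is an idea found in Kohlberg \& Neyman \cite{KoNe81} for nonexpansive maps and, in integrated form, in \cite{Bre75,Pl81}. What we have not found in the literature is the stopping argument and the discrete estimate \eqref{eq.lower} which it yields. Our proofs of the easier estimates are condensed forms of the standard ones in \cite{CSS}.

The result is Theorem \ref{thm.main}; its proof needs from the earlier sections only the notation of Section \ref{sec.var}. We also give a brief proof of the equivalence of the $K$-method and the mean method \cite[Lemma 3.8]{CSS}, and we deduce the equivalences of interpolation functions in \cite[Corollary 4.2]{CSS}.

\section{Function spaces}

\subsection{Banach function spaces and the Hardy operator}

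As in \cite{CSS}, a {\em Banach function space} $\BFS$ over $(0,\infty)$ is an order ideal of $L^1+L^\infty$ which contains $L^1\cap L^\infty$ and carries a complete lattice norm. For $\tau\in(0,\infty]$ and $g:(0,\tau)\to[0,\infty]$ we put
\[
\|g\|_{\BFS,\tau}:=\inf\{\|\varphi\|_\BFS \st \varphi\in\BFS,\ g\leq|\varphi| \text{ a.e. on } (0,\tau)\}.
\]
This expression is monotone and subadditive in $g$. For measurable $g$ it equals $\|g\chi_{(0,\tau)}\|_\BFS$, read as $\infty$ if $g\chi_{(0,\tau)}\notin\BFS$. If the {\em Hardy operator} $Pg(t):=\frac1t\int_0^tg(s)\,\ud s$ is bounded on $\BFS$, with norm $\|P\|$, then
\begin{equation}\label{eq.hardy}
\|Pg\|_{\BFS,\tau}\leq\|P\|\,\|g\|_{\BFS,\tau}
\end{equation}
for all measurable $g\geq0$, because $Pg=P(g\chi_{(0,\tau)})$ on $(0,\tau)$.

\subsection{The variation of a function}\label{sec.var}

Let $u:(0,\tau)\to X$ be locally Lipschitz continuous, and let $\Var_u[a,b]$ be its total variation on $[a,b]\subseteq(0,\tau)$. The function $t\mapsto\Var_u[a,t]$ is locally Lipschitz continuous on $[a,\tau)$, and hence it is the integral of its almost everywhere defined derivative. This derivative does not depend on $a<t$, and we denote it by $\frac{\ud}{\ud t}\Var_u(t)$. If $u$ extends to $0$ with finite variation, it is the derivative of the variation function $t\mapsto\Var_u[0,t]$ used in \cite{CSS}.

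\section{The $K$-method and the mean method}

Let $X$ be a Banach space, $\cN_0$, $\cN_1:X\to[0,\infty]$, and
\[
K(x,t):=\inf\{\cN_0(x-v)+t\,\cN_1(v)\st v\in X\}.
\]
For a Banach function space $\BFS$ and $\tau\in(0,\infty]$, the interpolation functions of the {\em $K$-method} and of the {\em mean method} are
\begin{align*}
\cN_\BFS^\tau(x)&:=\Big\|t\mapsto\frac{K(x,t)}{t}\Big\|_{\BFS,\tau},\\
\cN_\BFS^{G,\tau}(x)&:=\inf_{u\in G}\Big(\Big\|t\mapsto\frac{\cN_0(x-u(t))}{t}\Big\|_{\BFS,\tau}+\|\cN_1(u)\|_{\BFS,\tau}\Big).
\end{align*}
Here $G$ is the space $L^0$ of measurable, or the space $C$ of continuous, functions $[0,\infty)\to X$. The {\em trace method} gives $\cN_\BFS^{tr,\tau}(x)$, the infimum of $\|\cN_0(\dot u)\|_{\BFS,\tau}+\|\cN_1(u)\|_{\BFS,\tau}$ over all $u\in W^{1,1}_{loc}([0,\infty);X)$ with $u(0)=x$.

\begin{lemma}[Equivalence of the two methods]\label{lem.mean}
For every $\tau\in(0,\infty]$,
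\[
\cN_\BFS^\tau\leq\cN_\BFS^{L^0,\tau}\leq2\,\cN_\BFS^\tau.
\]
\end{lemma}

\begin{proof}
The first inequality holds since $K(x,t)\leq\cN_0(x-u(t))+t\,\cN_1(u(t))$ for every $u$. For the second, let $\cN_\BFS^\tau(x)<\infty$. The pairs $(\cN_0(x-v),\cN_1(v))$ with finite entries then form a nonempty subset of $\mathbb{R}^2$. Choose $v_1,v_2,\dots$ whose pairs are dense in this set, so that $K(x,t)$ is, for every $t$, an infimum over these points alone. Given $\varepsilon>0$, let $u(t)$ be the first $v_j$ for which
\[
\frac{\cN_0(x-v_j)}{t}+\cN_1(v_j)<\frac{K(x,t)}{t}+\varepsilon e^{-t}.
\]
Then $u$ is measurable, and each summand on the left is bounded by the right hand side. Thus $\cN_\BFS^{L^0,\tau}(x)\leq2\,\cN_\BFS^\tau(x)+2\varepsilon\|t\mapsto e^{-t}\|_\BFS$, and we let $\varepsilon\to0$.
\end{proof}

\section{Interpolation estimates for $m$-accretive operators}

Let $X$ be a Banach space and let $A\subseteq X\times X$ be {\em $m$-accretive of type $\omega\geq0$}. This means that, whenever $h>0$ and $h\omega<1$, the operator $I+hA$ is surjective and
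\[
(1-h\omega)\|w-v\|\leq\|w-v+h(g-f)\|\quad\text{for all }(w,g),\,(v,f)\in A.
\]
The {\em resolvent} $J_h:=(I+hA)^{-1}$ is then a map on $X$, and $(J_hz,\frac{z-J_hz}{h})\in A$ for every $z\in X$. With this pair as $(w,g)$, the definition reads
\begin{equation}\label{eq.step}
(1-h\omega)\|J_hz-v\|\leq\|z-v-hf\|\qquad(z\in X,\ (v,f)\in A).
\end{equation}

The semigroup $S$ generated by $-A$ is constructed as the limit of the implicit Euler scheme. Precisely, by the Crandall--Liggett theorem (\cite{CrLi71}, \cite[Section 4.1]{Bar10}), for every $x\in\overline{\dom A}$ the orbit $S(\cdot)x$ is continuous on $[0,\infty)$ and, for every $t>0$,
\begin{equation}\label{eq.CL}
\lim_{n\to\infty}\ \max_{1\leq k\leq n}\big\|J_{t/n}^kx-S(kt/n)x\big\|=0.
\end{equation}
We use nothing else about $S$.

From now on $\cN_0$ is the norm of $X$ and $\cN_1(v)=|Av|:=\inf\{\|f\|\st(v,f)\in A\}$, so that $K$ is given by \eqref{eq.K}.

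\begin{theorem}\label{thm.main}
Let $A$ be $m$-accretive of type $\omega\geq0$, and let $x\in\overline{\dom A}$. The following estimates hold for all $t>0$ with $t\omega<1$, the first one in {\upshape(b)} wherever the derivative exists, which is almost everywhere:
\begin{gather*}
\frac12\,\frac{K(x,t)}{t}\leq\frac{\|x-J_tx\|}{t}\leq\frac{2-t\omega}{1-t\omega}\,\frac{K(x,t)}{t},\tag{a}\\
(1-t\omega)\,\frac{\ud}{\ud t}\Var_{J_\cdot x}(t)\leq\frac{\|x-J_tx\|}{t}\leq\frac1t\int_0^t\frac{\ud}{\ud s}\Var_{J_\cdot x}(s)\,\ud s,\tag{b}\\
\frac{\|x-S(t)x\|}{t}\leq(1+e^{\omega t})\,\frac{K(x,t)}{t},\tag{c}\\
\|x-J_tx\|\leq\frac{4}{1-t\omega}\,\frac1t\int_0^t\|x-S(s)x\|\,\ud s.\tag{d}
\end{gather*}
\end{theorem}

\begin{proof}
Inserting the pair $(v,f)=(J_tx,\frac{x-J_tx}{t})$ into \eqref{eq.K} gives the first inequality in (a). Inserting it into \eqref{eq.step} gives
\begin{equation}\label{eq.step2}
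(1-h\omega)\|J_hz-J_tx\|\leq\big\|(1-\tfrac ht)(z-J_tx)+\tfrac ht(z-x)\big\|.
\end{equation}
Fix $n\geq1$ and write $x_k:=J_{t/n}^kx$ for $0\leq k\leq n$.

\medskip
{\em The upper bounds in {\upshape(a)} and {\upshape(c)}.} For $(v,f)\in A$, applying \eqref{eq.step} $n$ times with $h=t/n$ yields $(1-\frac{t\omega}{n})^n\|x_n-v\|\leq\|x-v\|+t\|f\|$. By the triangle inequality and \eqref{eq.K},
\begin{equation}\label{eq.upper}
\|x-J_{t/n}^nx\|\leq\big(1+(1-\tfrac{t\omega}{n})^{-n}\big)\,K(x,t).
\end{equation}
The case $n=1$ completes (a), and the limit $n\to\infty$ is (c).

\medskip
{\em The estimate {\upshape(d)}.} Put
\[
a_k:=\|x_k-x\|,\qquad b_k:=\|x_k-J_tx\|,\qquad D:=(1-t\omega)\,b_0,
\]
so that $b_0-b_k\leq a_k$. By \eqref{eq.step2} with $h=t/n$ and $z=x_k$, we have $(n-t\omega)b_{k+1}\leq(n-1)b_k+a_k$ for $k<n$. Therefore
\[
D-2a_k\leq(1-t\omega)b_k-a_k\leq(n-t\omega)(b_k-b_{k+1}).
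\]
Let $m$ be the last index in $\{0,\dots,n\}$ with $a_m\leq D/2$; it exists since $a_0=0$. We sum $D-2a_k$ over the $n$ indices $k\neq m$. The terms with $k>m$ are negative, and the bounds for those with $k<m$ telescope. Hence
\[
nD-2\sum_{k\neq m}a_k\leq(n-t\omega)(b_0-b_m)\leq na_m\leq\frac{nD}{2},
\]
and consequently
\begin{equation}\label{eq.lower}
(1-t\omega)\,\|x-J_tx\|\leq\frac4n\sum_{k=1}^n\|x-J_{t/n}^kx\|.
\end{equation}
By \eqref{eq.CL} and the convergence of Riemann sums, the limit $n\to\infty$ is (d).

\medskip
{\em The estimates {\upshape(b)}.} Put $\rho(t):=\|x-J_tx\|/t$. For $z=x$, \eqref{eq.step2} becomes
\begin{equation}\label{eq.lip}
(1-h\omega)\|J_hx-J_tx\|\leq|h-t|\,\rho(t)\qquad(0<h,t<1/\omega),
\end{equation}
where $1/0=\infty$. So $J_\cdot x$ and $\rho$ are continuous, and on each $[r,s]\subseteq(0,1/\omega)$ the function $J_\cdot x$ is Lipschitz continuous with constant $(1-s\omega)^{-1}\max_{[r,s]}\rho$. This constant also bounds $\Var_{J_\cdot x}[r,s]/(s-r)$, and the first inequality follows with $r=t$ and $s\downarrow t$. For the second, let $r\downarrow0$ in
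\[
\|J_rx-J_tx\|\leq\Var_{J_\cdot x}[r,t]\leq\int_0^t\frac{\ud}{\ud s}\Var_{J_\cdot x}(s)\,\ud s.
\]
Here $J_rx\to x$ by (a), because $K(x,r)\to\operatorname{dist}(x,\dom A)=0$.
\end{proof}

\begin{remarks}
(a) The estimates (a)--(c) are those of \cite[Theorem 4.1]{CSS}. Our (d) implies the fourth estimate there, namely \eqref{eq.hard}, since $4\leq3-t\omega+e^{\omega t}$. The constant is strictly smaller when $\omega>0$.

\medskip
(b) The proofs of the discrete estimates \eqref{eq.upper} and \eqref{eq.lower} work for every $x\in X$ and every $n\geq1$, and they do not use the completeness of $X$.
\end{remarks}

It remains to take norms, which is done as in \cite{CSS}. In the next statement $\tau=\infty$ is allowed if $\omega=0$, and then $\tau\omega:=0$.

\begin{corollary}\label{cor.norms}
Let $A$ and $x$ be as in Theorem \ref{thm.main}, and let $\BFS$ be a Banach function space on which $P$ is bounded. Let $\tau>0$ satisfy $\tau\omega<1$, and put $R:=\big\|t\mapsto\|x-J_tx\|/t\big\|_{\BFS,\tau}$. Then
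\begin{gather*}
\frac12\,\cN_\BFS^\tau(x)\leq R\leq\frac{2-\tau\omega}{1-\tau\omega}\,\cN_\BFS^\tau(x),\tag{a}\\
(1-\tau\omega)\Big\|\frac{\ud}{\ud t}\Var_{J_\cdot x}\Big\|_{\BFS,\tau}\leq R\leq\|P\|\,\Big\|\frac{\ud}{\ud t}\Var_{J_\cdot x}\Big\|_{\BFS,\tau},\tag{b}\\
\frac{1-\tau\omega}{8\|P\|}\,\cN_\BFS^\tau(x)\leq\Big\|t\mapsto\frac{\|x-S(t)x\|}{t}\Big\|_{\BFS,\tau}\leq(1+e^{\tau\omega})\,\cN_\BFS^\tau(x),\tag{c}\\
\frac12\,\cN_\BFS^{C,\tau}(x)\leq R\leq\frac{2-\tau\omega}{1-\tau\omega}\,\cN_\BFS^{L^0,\tau}(x).\tag{d}
\end{gather*}
If $X$ has the Radon--Nikodym property, then also
\[
\cN_\BFS^{tr,\tau}(x)\leq\frac{2}{1-\tau\omega}\,R.\tag{e}
\]
\end{corollary}

\begin{proof}
Statements (a), (b) and the upper bound in (c) follow from the corresponding parts of Theorem \ref{thm.main} and from \eqref{eq.hardy}. With $\rho$ as above and $\sigma(s):=\|x-S(s)x\|/s$, Theorem \ref{thm.main} (d) gives $(1-\tau\omega)\rho\leq4P\sigma$ on $(0,\tau)$. Together with \eqref{eq.hardy} and (a), this is the lower bound in (c).

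The function given by $u(0):=x$ and $u(t):=J_{\min\{t,\tau\}}x$ is continuous on $[0,\infty)$, and $|Au(t)|\leq\rho(t)=\|x-u(t)\|/t$ for $0<t<\tau$. This proves the first inequality in (d). The second follows from (a) and Lemma \ref{lem.mean}.

For (e) we may assume $R<\infty$, so that $\rho$ is integrable near $0$. By \eqref{eq.lip} and the Radon--Nikodym property, $u\in W^{1,1}_{loc}((0,\infty);X)$ and $\|\dot u\|\leq\rho/(1-\tau\omega)$ almost everywhere on $(0,\tau)$. Hence $u\in W^{1,1}_{loc}([0,\infty);X)$, and $\cN_\BFS^{tr,\tau}(x)\leq R/(1-\tau\omega)+R$.
\end{proof}

\end{document}
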